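\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newcommand{\Proof}{\noindent{\em Proof. }}
\newcommand{\QED}{\ \hfill\rule{2mm}{2.25mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\onab}{\overline{\nabla}}
\newcommand{\RM}{\overline{R}_M}
\newcommand{\hg}{{\hat g}}
\newcommand{\hmu}{\hat\mu}
\newcommand{\En}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\title{Curvature Estimates with an Optimal Exceptional Set\\ in Asymptotically Flat Lorentzian Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under the dominant energy condition, we bound the $L^2$-norm of the space-time curvature along an asymptotically flat slice of a Lorentzian $4$-manifold in terms of the ADM energy $E$. The bound involves no isoperimetric constant. It holds outside a set whose boundary area is at most a numerical multiple of $E^2$, whatever the second fundamental form. Examples show that this size is optimal, and that for small energy so are the rate in $E$ and the factor which accounts for the second fundamental form.
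\end{abstract}

\section{Introduction}
Let $N$ be a space-time, that is, a Lorentzian manifold of signature $(-+++)$. Let $M\subset N$ be a smooth, connected, oriented, complete spacelike hypersurface with metric $g$, second fundamental form $h$, scalar curvature $s$ and volume measure $\mu$. Up to a factor $8\pi$, Einstein's equations identify
\[ \rho=\tfrac12\left(s+(\tr h)^2-|h|^2\right),\qquad J=\Div h-d\tr h \]
with the densities of energy and momentum of the matter. We assume the {\em dominant energy condition} in the form
\begin{equation}\label{dec} \rho\ \geq\ |J| . \end{equation}
An isolated system is described by the following decay conditions.

\begin{Def}\label{defaf}
We call $M$ {\bf asymptotically flat} if, outside a compact set, it has coordinates ranging over the exterior of a ball in $\R^3$ in which, with $r=|x|$,
\[ \partial^l(g_{ij}-\delta_{ij})=O(r^{-1-l})\quad(l\leq2),\qquad \partial^l h_{ij}=O(r^{-2-l})\quad(l\leq1). \]
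\end{Def}

\begin{Def}
The {\bf ADM energy} is the limit of Euclidean flux integrals
\[ E=\frac1{16\pi}\lim_{r\to\infty}\int_{|x|=r}\sum_{i,j}(\partial_jg_{ij}-\partial_ig_{jj})\,\frac{x^i}{r}\,dA . \]
\end{Def}

By the positive energy theorem \cite{SY,W,PT}, $E\geq0$, and if $E=0$ then the curvature tensor $\RM$ of $N$, pulled back to $M$ in its two form indices, vanishes. One would like to know how small $\RM$ is when $E$ is small. For $h\equiv0$, Bray and Finster \cite{BF} and Finster and Kath \cite{FKa} proved $L^2$-estimates outside an exceptional set, whose volume they bounded in terms of $E$ and the isoperimetric constant $k=\inf A/V^{2/3}$. Finster \cite{F} replaced $k$ by a volume bound and measured the exceptional set by its boundary area. The case of general $h$ was treated by Finster and Kraus \cite[Theorem~1.3]{FK}. Their inequality involves $k$ and a parameter $L\geq3$, which must be large in terms of $k$, $h$ and $\nabla h$. Their exceptional set satisfies
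\begin{equation}\label{old}
\mu(U)^{1/3}\ \leq\ c\,\frac{L^6}{k^2}\left(4\pi E+\|h\|_2^2\right)
\end{equation}
(see \cite[Lemma~4.2]{FK}). Thus it need not shrink as $E\to0$.

More recent work concerns the metric instead of the curvature. For $h\equiv0$, Dong and Song \cite{DS} showed that $g$ is almost Euclidean outside a set whose boundary area is almost quadratic in $E$. Wang and Zhang \cite{WZ} extended this to all dimensions, with a quadratic area bound in dimension three. For $h\not\equiv0$, Bryden, Khuri and Sormani \cite{BKS} used Jang's equation to prove stability in spherical symmetry.

Here we remove the isoperimetric constant from the estimate of \cite{FK}, and we remove $h$ from the size of the exceptional set. We set
\begin{equation}\label{defE}
\Lambda=1+\|h\|_\infty\|h\|_2^2,\qquad
\En=\Lambda E+\min\left\{\|h\|_2^2,\ \Lambda^6\,\|h\|_\infty^2\,E^3\right\}.
\end{equation}
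The number $\Lambda$ is scale invariant, and $\En\leq2\Lambda^{8/3}E$ because $\min\{x,y\}\leq x^{2/3}y^{1/3}$. Our main result is the following.

\begin{Thm}\label{main}
Let $M$ be asymptotically flat and satisfy \eqref{dec}. Then there is a bounded open set $U\subset M$ with smooth boundary of area
\begin{equation}\label{area} |\partial U|\ \leq\ c_1E^2 \end{equation}
such that for every bounded $\eta\in C^1(M)$,
\begin{equation}\label{est}
\int_{M\setminus U}\eta^2|\RM|^2\,d\mu\ \leq\
c_2\sup_M\Big(|\nabla\eta|^2+\eta^2\big(|\RM|+|h|^2\big)\Big)\,\En
+c_3\,\big\|\eta^2\,\onab\RM\big\|_2\,\sqrt{\En}.
\end{equation}
The constants $c_1,c_2,c_3$ are numerical.
\end{Thm}

In particular $\mu(U)\leq(c_1/k)^{3/2}E^3$. Consider a sequence with $E\to0$ along which $\|h\|_2$, $\|h\|_\infty$, $\|\RM\|_\infty$ and $\|\onab\RM\|_2$ stay bounded. Then $\RM\to0$ in $L^2$ outside sets whose boundary area tends to zero. If $k$ is bounded below, the convergence holds on all of $M$. Neither conclusion is available from \eqref{old}.

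If one accepts an exceptional set which grows with $\|h\|_2$, as in \eqref{old}, the factor $\Lambda$ is not needed.

\begin{Thm}\label{second}
Theorem~\ref{main} remains true if $\En$ is replaced by $E$ and \eqref{area} is replaced by $|\partial U|\leq c_1(E+\|h\|_2^2)^2$.
\end{Thm}

Theorem~\ref{main} is optimal in the following sense.

\begin{Thm}\label{sharp}
(a) There is $c_0>0$ such that Theorem~\ref{main} fails for $c_1=c_0$, for any choice of $c_2,c_3$. It fails even if $h\equiv0$ and $E>0$ is prescribed.

(b) There is $c>0$ such that, for arbitrarily large numbers $\Lambda_0$, there is a family of vacuum slices with $0<E\to0$ and $\Lambda\to\Lambda_0$, and a test function $\eta$, with the following property. For every bounded $U$ satisfying \eqref{area}, the left side of \eqref{est} is positive and at least $c$ times the right side.
\end{Thm}

Thus the leading term $\Lambda E$ in \eqref{defE} is sharp in both factors. We have $\En\leq2\Lambda E$ unless $\Lambda^{-5/2}<\|h\|_\infty E<1$. We do not know whether $\En$ can be replaced by $\Lambda E$ in this intermediate range.

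As in \cite{BF,FKa,FK}, the proof writes the curvature in terms of Witten spinors and integrates by parts. The set where the spinors degenerate is handled differently. Following Schoen and Yau \cite{SY}, we pass to a solution of Jang's equation and change its graph metric conformally. Following Dong and Song \cite{DS}, we use the mass inequality of \cite{BKKS} to find almost Euclidean coordinates on the graph. These yield a Sobolev inequality with a numerical constant, and they determine $U$. There are then two new steps. First, a Hardy-type inequality shows that the Lorentz factor of the slice is at most of order $\Lambda$, except on a set of small volume. Second, where the spinors are degenerate or large, we estimate the curvature by means of the Jang graph alone. That region therefore does not have to be added to $U$.

\section{Basic Facts about Spinors, Jang's Equation and Harmonic Functions}
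The letters $C$ and $c$ denote positive numerical constants which may change from line to line. Constants in $O(\cdot)$ may depend on the data. We write $A*B$ for a linear combination of contractions of $A\otimes B$ with numerical coefficients.

Let $\nu$ be the future unit normal of $M$. The connection of $N$ acts on $V=TN|_M=\R\nu\oplus TM$ by
\[ \onab_YZ=\nabla_YZ+h(Y,Z)\nu,\qquad \onab_Y\nu=h(Y,\cdot)^\sharp , \]
and $\RM\in\Omega^2(M,\mathrm{End}\,V)$ is its curvature. These objects are defined for every pair $(g,h)$. Norms without a subscript refer to the positive definite metric on $V$ which extends $g$ and makes $\nu$ a unit normal. We extend $\nabla$ by $\nabla\nu=0$. In $\onab\RM$ the form indices are differentiated with $\nabla$, so that $|\nabla\RM|\leq|\onab\RM|+C|h||\RM|$.

Let $\Sigma$ be one of the two half-spinor bundles of $N$ along $M$. It has complex rank two and carries a $\onab$-parallel volume form. Its curvature corresponds to $\RM$ under $\mathfrak{sl}(2,\mathbb C)\cong\mathfrak{so}(1,3)$. Each $Z\in V$ defines a Hermitian form $\langle\psi,Z\cdot\psi\rangle$ on $\Sigma$, which is linear in $Z$ and compatible with $\onab$. If $T$ is a future unit timelike vector, then $|\psi|_T^2=\langle\psi,T\cdot\psi\rangle$ is positive definite, and
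\begin{equation}\label{cliff}
|\langle\psi,Z\cdot\psi\rangle|\leq\langle Z,Z\rangle^{1/2}\,|\psi|_T^2\qquad\text{for }Z\perp T .
\end{equation}
With $|\psi|=|\psi|_\nu$ and $W=-\langle T,\nu\rangle$, it follows that
\begin{equation}\label{boost}
|\psi|_T^2\leq2W|\psi|^2,\qquad |\psi|^2\leq2W|\psi|_T^2 .
\end{equation}
Every constant unit spinor at infinity is the limit of a smooth spinor field $\psi$ with $\|\onab\psi\|_2^2\leq8\pi E$; see \cite{W,PT} and \cite[Section~2]{FK}. Projecting onto $\Sigma$, we obtain a bounded pair $\Psi=(\psi_1,\psi_2)$ of sections of $\Sigma$, orthonormal at infinity, with
\begin{equation}\label{witten} \|\onab\Psi\|_2^2\leq CE . \end{equation}
We regard $\Psi$ as a map $\mathbb C^2\to\Sigma$, so that $|\det\Psi|\to1$ at infinity. If $E=0$, then $\Psi$ is a parallel frame and we can take $U=\emptyset$. Hence we assume $E>0$.

For a function $f$ on an open subset of $M$ we set
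\[ \hg=g+df^2,\quad W=\sqrt{1+|\nabla f|^2},\quad v=\frac{\nabla f}W,\quad h_f=\frac{\nabla^2f}W,\quad D=h_f-h,\quad q=D(v,\cdot). \]
Quantities with a hat refer to $\hg$. Since $\hg^{-1}=g^{-1}-v\otimes v$, every one-form $\alpha$ and every $g$-orthonormal frame $(Y_i)$ satisfy
\begin{equation}\label{norms}
|\alpha|_\hg\leq|\alpha|\leq W|\alpha|_\hg,\qquad d\hmu=W\,d\mu,\qquad \sum_i|D(Y_i,\cdot)|_\hg^2=|D|_\hg^2+|q|_\hg^2 .
\end{equation}
Direct differentiation gives
\begin{equation}\label{diff}
d\log W=h(v,\cdot)+q,\qquad \nabla_Yv=\hg^{-1}h_f(Y,\cdot),\qquad \hat\nabla^2u=\nabla^2u-du(v)\,h_f .
\end{equation}
The unit timelike vector $T=W\nu-\nabla f$ has Lorentz factor $W$ relative to $\nu$. It satisfies $\onab_YT=W\big(q(Y)\nu-D(Y,\cdot)^\sharp\big)$, and hence
\begin{equation}\label{dT}
\sum_i\langle\onab_{Y_i}T,\onab_{Y_i}T\rangle=W^2\big(|D|_\hg^2+|q|_\hg^2\big).
\end{equation}
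{\bf Jang's equation} is $\tr_\hg D=0$. For a solution, the vector field $X=\hat\nabla f=v/W$ satisfies
\begin{equation}\label{X}
Xf=|X|_\hg^2=1-W^{-2},\qquad \Div_\hg X=\frac{\tr_\hg h}W,\qquad X\log W=\frac{h(v,v)}W+q(X),
\end{equation}
and the Schoen--Yau identity \cite[(2.25)]{SY} reads
\begin{equation}\label{sy}
\hat s=S+|D|_\hg^2+2|q|_\hg^2-2\Div_\hg q,\qquad S:=2\big(\rho-J(v)\big).
\end{equation}
We shall use two known theorems. The first requires no energy condition; see \cite[Proposition~4]{SY} and \cite[Proposition~7]{E2}.

\begin{Thm}\label{jang}
Let $(g,h)$ equal $(\delta,0)$ near infinity. Then Jang's equation has a smooth solution $f$, tending to zero at infinity, on a connected open set $\Omega_0$ with compact complement. The boundary $\partial\Omega_0$ is a possibly empty closed surface, each component of which has mean curvature $\pm\tr_{\partial\Omega_0}h$, and $|f|\to\infty$ there. For large $t$, the set $\{|f|\geq t\}$ is a finite union of half-cylinders with axial coordinate $|f|$, along which $\hg$ converges in $C^2$ to a product metric.
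\end{Thm}

The second is \cite[Lemma~4.1]{HI} combined with \cite[Theorem~1.2 and Section~3.2]{BKKS}.

\begin{Thm}\label{bkks}
Let $\tilde g$ be a complete asymptotically flat metric on $M$ with integrable scalar curvature and ADM energy $m$. There is a connected exterior region $M_{\rm ext}$ with compact, possibly empty, minimal boundary, whose interior contains the end and meets no closed minimal surface. It carries harmonic functions $y^1,y^2,y^3$ which satisfy Neumann conditions and form asymptotically flat coordinates near infinity. If $\tilde g$ is scalar flat on $M_{\rm ext}$, then
\[ \int_{M_{\rm ext}}\frac{|\tilde\nabla^2y^i|_{\tilde g}^2}{|dy^i|_{\tilde g}}\,d\tilde\mu\ \leq\ 16\pi m\qquad(i=1,2,3). \]
\end{Thm}

\section{A-priori Estimates on the Jang Graph}\label{sec3}
We first modify the data slightly, so that they become Euclidean near infinity and \eqref{dec} becomes strict in the interior. Let $M_r$ be the compact region bounded by the coordinate sphere of radius $r$. Let $r_0$ be a large radius, to be fixed in Lemma~\ref{barrier}. Choose $\beta\in C_c^\infty(M)$ with $-\Delta\beta>|h||\nabla\beta|$ on $M_{2r_0}$. For instance, on $M_{2r_0}$ take $\beta=-\exp(\kappa\beta_0)$, where $\beta_0$ has no critical point in $M_{2r_0}$ and $\kappa$ is large. Let $\zeta$ be a fixed smooth cutoff function of $r/r_1$, equal to one on $M_{r_1}$ and to zero outside $M_{2r_1}$. With $u=1+\varepsilon\beta$ we set
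\[ g'=\zeta u^4g+(1-\zeta)\delta,\qquad h'=\zeta u^2h . \]
We shall always choose first $r_1$ sufficiently large and then $\varepsilon>0$ sufficiently small. The new data satisfy Definition~\ref{defaf} with constants independent of $r_0,r_1,\varepsilon$. On $M_{r_1}$,
\[ \rho'=u^{-4}\left(\rho-4u^{-1}\Delta u\right),\qquad |J'|_{g'}=u^{-4}\left|J+4u^{-1}h(\nabla u,\cdot)\right| . \]
Hence $\rho'-|J'|_{g'}$ is positive on $M_{2r_0}$, at least $-O(\varepsilon)$ on $\supp\beta$, and non-negative on the rest of $M_{r_1}$. Moreover $|h'|_{g'}\leq2|h|$, $g'\to g$ uniformly, and
\begin{equation}\label{w}
w:=|\nabla g'|+|h'-h|+|g'-g||h|\ \longrightarrow\ 0\quad\text{in }L^2\cap L^\infty
\end{equation}
as $r_1\to\infty$ and $\varepsilon\to0$. We identify the spinor bundles by means of the positive square root of $g^{-1}g'$. The two spin connections then differ by at most $Cw$. Since $\Psi$ is bounded, \eqref{witten} also holds for the new data.

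{\em From here to the end of Section~\ref{sec5} we work with $(g',h')$ and omit the primes.} The numbers
\[ E,\quad\Lambda,\quad\En,\quad K:=\|h\|_\infty,\quad \ell:=E+\|h\|_2^2 \]
always refer to the original data. Thus $|h|\leq2K$ and $\int|h|^2d\mu\leq C(\ell-E)$. Let $f$ be the solution given by Theorem~\ref{jang}.

\begin{Lemma}\label{barrier}
If $r_0$ is large, then $f$ is defined and bounded on $\{r\geq r_0\}$, and $\partial^jf=O(r^{-1/2-j})$ at infinity. For fixed $r_1$, $|\nabla f|$ is bounded on $\{r\geq2r_0\}$ uniformly in $\varepsilon$. Moreover, $\sup_{r\geq r_1}|\nabla f|\to0$ as $r_1\to\infty$, uniformly in $\varepsilon$.
\end{Lemma}
\Proof Suppose that $\partial\Omega_0$ meets $\{r\geq r_0\}$. At a point where $r$ is maximal, its mean curvature is at least $1/r$ in absolute value. As $h=O(r^{-2})$, this is impossible for large $r_0$. Hence $\{r\geq r_0\}\subset\Omega_0$.

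We use a variant of the barrier in \cite{SY}. For $r\geq r_0$ let
\[ \varphi(r)=\frac{r_0}r\sqrt{\frac{r_1+r_0}{r_1+r}},\qquad \bar f(r)=\int_r^\infty\frac{\varphi}{\sqrt{1-\varphi^2}} . \]
The graph of $\bar f$ has Euclidean principal curvatures at most $2/r$ in absolute value. Its Euclidean mean curvature is $-\varphi'-2\varphi/r\leq-\varphi/(2r)$, which is at most $-r_0/(4r^2)$ for $r\leq2r_1$. The expression $\tr_\hg D$, evaluated for $\pm\bar f$, differs from the Euclidean mean curvature by $O(r^{-2})$ for $r\leq2r_1$, uniformly in all parameters. It equals the Euclidean mean curvature for $r\geq2r_1$. So for large $r_0$, $\bar f$ is a strict supersolution and $-\bar f$ is a strict subsolution. Since $\bar f'(r_0)=-\infty$, the functions $\pm f-\bar f$ have no maximum on $\{r=r_0\}$. The maximum principle gives $|f|\leq\bar f$.

The function $\bar f$ does not depend on $\varepsilon$, and $\bar f\leq Cr_0\sqrt{r_1/r}$ for $r\geq r_1/2$. For $|x|\geq2r_0$, rescale the ball of radius $|x|/4$ around $x$, together with the graph over it, to unit size. The interior gradient estimate \cite[Lemma~2.1]{E1} and the H\"older estimate for the gradient \cite[Chapter~13]{GT} bound the rescaled solution in $C^{1,\alpha}$ in terms of its supremum, as in the proof of \cite[Proposition~7]{E2}. This proves the gradient bound. For $|x|\geq r_1$ the rescaled supremum is $O(1/r_1)$, so the last assertion follows by interpolation. For $r>2r_1$, $f$ solves the minimal surface equation, and Schauder estimates give the decay. \QED

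Let $\mathcal N=\{r_1\leq r\leq2r_1\}$. We write $S=S_++S_0$, where $S_+=\max(S,0)$ off $\mathcal N$ and $S_+=0$ on $\mathcal N$. Off $\mathcal N$, the function $S_0$ is $O(\varepsilon)$ and vanishes outside $\supp\beta\setminus M_{2r_0}$. By Lemma~\ref{barrier} we may therefore assume that
\begin{equation}\label{S0}
W<2\ \text{ on }\mathcal N,\qquad \int_{\Omega_0\setminus\mathcal N}|S_0|\,d\hmu\leq E .
\end{equation}
The next lemma is a version, with boundary, of the conformal change in \cite{SY}. In its statement and proof, all norms and integrals refer to $\hg$.

\begin{Lemma}\label{conf}
For large $t$ there is a positive function $\phi$ on $\Omega_t=\{|f|\leq t\}$, tending to one at infinity, such that $\tilde g=\phi^4\hg$ is scalar flat, is asymptotically flat and has minimal boundary. Its ADM energy $m$ satisfies
\[ 16\pi m+\int_{\Omega_t}\Big(|d\phi|^2+|d\phi_1|^2+\big(\tfrac12S_++|D|^2+|q|^2\big)\phi_1^2\Big)\ \leq\ (16\pi+1)E , \]
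where $\phi_1$ is a Lipschitz function which equals $\phi$ on $\{r\geq r_0\}$.
\end{Lemma}
\Proof Let $\phi$ be a Lipschitz function which equals a constant $\phi_\infty\in\{0,1\}$ near infinity. On $\mathcal N$ we have $|S|=O(r_1^{-3})$. By Lemma~\ref{barrier}, $S=\sum\partial_i(\partial_jg_{ij}-\partial_ig_{jj})+o(r_1^{-3})$ and $\hg=\delta+o(1)$ there. Hence $\int_{\mathcal N}S\to-16\pi E$, while the norms of $S$ in $L^{6/5}(\mathcal N)$ and $L^{3/2}(\mathcal N)$ tend to zero as $r_1\to\infty$. We expand $\phi^2$ around $\phi_\infty$ and apply the Euclidean Sobolev inequality on $\{r\geq r_1\}$ to $\phi-\phi_\infty$. The part of $S_0$ off $\mathcal N$ is treated in the same way on $\{r\geq2r_0\}$, letting $\varepsilon\to0$ for fixed $r_1$. We obtain
\begin{equation}\label{neg}
\int S_0\phi^2\ \geq\ -(16\pi+1)E\,\phi_\infty^2-\int|d\phi|^2 .
\end{equation}
From now on $r_1$ and $\varepsilon$ are fixed.

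If $\phi$ vanishes for large $|f|$, then \eqref{sy} and $4|\phi||q||d\phi|\leq|q|^2\phi^2+4|d\phi|^2$ give
\begin{equation}\label{stab}
\int\big(4|d\phi|^2+\hat s\phi^2\big)\ \geq\ \int\big(S+|D|^2+|q|^2\big)\phi^2 .
\end{equation}
The half-cylinders lie in $M_{r_0}$, where $S\geq2\sigma$ for some constant $\sigma>0$. Translating a test function along them, we find that $\int(4|d\phi|^2+\hat s\phi^2)\geq2\sigma\int\phi^2$ for compactly supported $\phi$ on the limiting product cylinders. By even reflection, this also holds on product half-cylinders without any boundary condition. Let $H$ be the outward mean curvature of $\partial\Omega_t$, which tends to zero as $t\to\infty$. By the $C^2$-convergence and the trace inequality, for large $t$ every $\phi$ supported in $\{t/2\leq|f|\leq t\}$ satisfies
\begin{equation}\label{cyl}
\int_{\Omega_t}\big(5|d\phi|^2+\hat s\phi^2\big)+2\int_{\partial\Omega_t}H\phi^2\ \geq\ \sigma\int_{\Omega_t}\phi^2 .
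\end{equation}

Let $\vartheta$ be the function of $|f|$ which increases linearly from $0$ to $\pi/2$ on $[t/2,3t/4]$ and is constant on either side. For general $\phi$ put $\phi_1=\phi\cos\vartheta$ and $\phi_2=\phi\sin\vartheta$, so that $|d\phi_1|^2+|d\phi_2|^2=|d\phi|^2+|d\vartheta|^2\phi^2$. For large $t$ we have $5|d\vartheta|^2\phi^2\leq\frac12S_+\phi_1^2+\sigma\phi_2^2$. We apply \eqref{stab} to $\phi_1$ and \eqref{cyl} to $\phi_2$, and we use \eqref{neg}. This shows that
\[ Q(\phi):=\int_{\Omega_t}\big(8|d\phi|^2+\hat s\phi^2\big)+2\int_{\partial\Omega_t}H\phi^2 \]
satisfies
\begin{equation}\label{Q}
Q(\phi)\geq\int_{\Omega_t}\Big(2|d\phi|^2+|d\phi_1|^2+\big(\tfrac12S_++|D|^2+|q|^2\big)\phi_1^2\Big)-(16\pi+1)E\,\phi_\infty^2 .
\end{equation}
If $\Omega_0=M$, this holds with $\phi_1=\phi$ and without a boundary term.

Let $\mathcal H$ be the completion, in the Dirichlet norm, of the Lipschitz functions of bounded support on $\Omega_t$. Since $\hat s=O(r^{-5})$, \eqref{Q} extends to $\mathcal H$ and to $1+\mathcal H$. Thus $Q$ is coercive on $\mathcal H$ and has a unique minimizer $\phi$ in $1+\mathcal H$. It solves $8\hat\Delta\phi=\hat s\phi$ with $4\partial_n\phi+H\phi=0$ on the boundary. By uniqueness $\phi=|\phi|$, so $\phi>0$ by the strong maximum principle and Hopf's lemma. The two equations say that $\tilde g$ is scalar flat with minimal boundary. Since $\hg-\delta=O(r^{-3})$, we have $\phi=1+\frac m{2r}+O(r^{-2})$, with the corresponding decay of derivatives. Integration by parts gives $Q(\phi)=-16\pi m$, and \eqref{Q} yields the claim. \QED

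We now construct coordinates. The use of harmonic functions on the set where their differentials are almost orthonormal is due to Dong and Song \cite{DS}. We fix the cutoff function $\theta(x)=\min\{1,\max\{0,2-x\}\}$.

\begin{Prp}\label{chart}
There are an open set $\Omega\subset\Omega_0$, an open embedding $y:\Omega\to\R^3$, a Lipschitz function $\chi_0:M\to[0,1]$ and a function $e\geq0$ on $\Omega$ with the following properties.
\begin{itemize}
\item[(i)] $\supp\chi_0\subset\Omega$, and $\chi_0=1$ near infinity. The map $y$ is an asymptotically flat chart near infinity, and $\frac12\hg\leq y^*\delta\leq2\hg$.
\item[(ii)] $|D|_\hg+|q|_\hg+|\hat\nabla^2y|_\hg+|d\chi_0|_\hg\leq e$, and $|S|\leq e^2$ wherever $W\geq2$.
\item[(iii)] $\int_\Omega e^2\,d\hmu\leq CE$.
\end{itemize}
\end{Prp}
\Proof Extend $\tilde g$ smoothly from $\Omega_t$ to $M$ and apply Theorem~\ref{bkks}. Since $\partial\Omega_t$ is minimal, the exterior region lies in $\Omega_t$ and is scalar flat. Hence $m\geq0$, and each term on the left in Lemma~\ref{conf} is at most $CE$. On $M_{\rm ext}$ let
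\[ \gamma=\big|\big(\langle dy^i,dy^j\rangle_{\tilde g}-\delta^{ij}\big)_{ij}\big|+|\phi-1|+|\phi_1-1|,\qquad \Omega'=\{\gamma<\tfrac1{10}\},\qquad \chi_1=\theta(40\gamma). \]
We have $\gamma\to0$ at infinity. On $\partial M_{\rm ext}$ the $dy^i$ are linearly dependent, so $\gamma\geq1$ there. Thus $\chi_1$ extends by zero to $M$, with support in $\Omega'$. On $\Omega'$ the map $y$ is a local diffeomorphism with $\frac12\hg\leq y^*\delta\leq2\hg$, and $\hat\nabla^2y=\tilde\nabla^2y+\phi^{-1}d\phi*dy$. Theorem~\ref{bkks} and Lemma~\ref{conf} give
\begin{equation}\label{good}
\int_{\Omega'}\big(S_++|D|_\hg^2+|q|_\hg^2+|\hat\nabla^2y|_\hg^2+|d\chi_1|_\hg^2\big)\,d\hmu\leq CE .
\end{equation}

It remains to make $y$ injective. For $z\in\R^3$ let
\[ F(z)=\Big(\sum_{x\in\Omega',\ y(x)=z}\chi_1(x)^2\Big)^{1/2}. \]
The map $y$ is proper on $\supp\chi_1$. So $F$ is locally the length of a finite vector of Lipschitz functions, one for each inverse branch of $y$. Therefore $|\partial F|^2\leq2\sum|d\chi_1|_\hg^2$, and the area formula gives $\int_{\R^3}|\partial F|^2\leq CE$. Also $F=1$ near infinity. On $\Omega'$ put
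\[ \chi_2=\min\{\chi_1,\,2-F\circ y\},\qquad \Omega=\{\chi_2>\tfrac9{10}\},\qquad \chi_0=\max\{0,\,20\chi_2-19\}. \]
If two points of $\Omega$ had the same image $z$, then $F(z)>\frac9{10}\sqrt2>\frac{11}{10}$, contradicting the definition of $\Omega$. Hence $y$ is injective on $\Omega$. A change of variables now gives $\int_\Omega|d(F\circ y)|_\hg^2\,d\hmu\leq CE$, and so $\int_\Omega|d\chi_0|_\hg^2\,d\hmu\leq CE$. Let $e$ be the smallest function satisfying (ii). Then (iii) follows from \eqref{good} and \eqref{S0}. \QED

The following consequence takes the place of the isoperimetric constant.

\begin{Lemma}\label{sob}
Let $\zeta:M\to[0,1]$ be Lipschitz, supported in $\Omega$ and equal to one near infinity. With $I(\zeta)=\int_\Omega|d\zeta|_\hg^2\,d\hmu$,
\[ \hmu\big(\Omega\cap\{\zeta\leq\tfrac34\}\big)\leq C\,I(\zeta)^3,\qquad \int_{\{\zeta\leq3/4\}}|\nabla\zeta|\,d\mu\leq C\,I(\zeta)^2 . \]
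\end{Lemma}
\Proof Extend $\zeta\circ y^{-1}$ by zero to $\R^3$. Then $1-\zeta\circ y^{-1}$ is Lipschitz with compact support, and the Euclidean Sobolev inequality gives the first bound. By \eqref{norms}, $|\nabla\zeta|\,d\mu\leq|d\zeta|_\hg\,d\hmu$. So the second bound follows from the first and the Schwarz inequality. \QED

\section{Estimates of the Lorentz Factor and the Spinors}
In this section all sets are subsets of $\Omega$, which we identify with $y(\Omega)$. By \eqref{X}, $W$ changes along the flow of $X$ at a rate of at most $2K$, up to the error $q$. The first lemma expresses that flow lines leave the region $\{W\geq2\}$ after a time of order $\ell$.

\begin{Lemma}\label{tau}
There are a numerical constant $C_0$, a locally Lipschitz function $\tau:\Omega\to[-1,1]$ and a set $\mathcal B$ with $\hmu(\mathcal B)\leq C\ell^2E$ such that, with $\lambda=C_0\ell$,
\[ \lambda\,X\tau\ \geq\ \tfrac14-3\cdot\one_{\mathcal B}\qquad\text{a.e.\ on }\{W\geq2\}. \]
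\end{Lemma}
\Proof Recall that $|df|_\hg^2=1-W^{-2}$. Let $\theta_0$ be a fixed cutoff function of $W$ which equals one near $W=1$ and vanishes when $|df|_\hg\geq\frac1{100}$. By \eqref{diff}, $|d\log W|_\hg\leq|h|+e$. Hence $I(\chi_0\theta_0)\leq C\int_{\{W\leq2\}}(|h|^2+e^2)\,d\hmu\leq C\ell$, and Lemma~\ref{sob} gives
\begin{equation}\label{steep}
\hmu\big(\{|df|_\hg\geq\tfrac1{100}\}\big)\leq C\ell^3 .
\end{equation}
Let $F=\chi_0\exp(if/\lambda)$, extended by zero to $\R^3$. Let $G(z)$ be the mean of $F$ over the ball of radius $\lambda/100$ around $z$. Then $|G|\leq1$ and
\begin{equation}\label{dF}
\lambda|\partial F|\leq\lambda|\partial\chi_0|+2\,|df|_\hg\,\one_\Omega .
\end{equation}
Averaging \eqref{dF} and using \eqref{steep}, we get
\[ \lambda|\partial G|\leq C(E/\lambda)^{1/2}+\tfrac1{50}+C(\ell/\lambda)^3 . \]
As $E\leq\ell$, we can fix $C_0$ such that $\lambda|dG|_\hg\leq\frac18$. Integrating \eqref{dF} along segments gives $|F-G|\leq\frac1{50}+\varrho$, where $\varrho$ is $\lambda/100$ times an average of translates of $|\partial\chi_0|$. Thus $\int\varrho^2\leq C\lambda^2E$. By Lemma~\ref{sob} and Chebyshev's inequality, the set $\mathcal B=\{\chi_0\leq\frac34\}\cup\{\varrho\geq\frac15\}$ satisfies $\hmu(\mathcal B)\leq C(E^3+\ell^2E)\leq C\ell^2E$.

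We define $\tau=\mathrm{Im}\big(\exp(if/\lambda)\,\overline G\big)$. Then
\[ \lambda X\tau=(1-W^{-2})\,\mathrm{Re}\big(\exp(if/\lambda)\,\overline G\big)+\lambda\,\mathrm{Im}\big(\exp(if/\lambda)\,X\overline G\big). \]
This is at least $-2$ everywhere. Off $\mathcal B$, the real part is at least $\chi_0-|F-G|\geq\frac12$. So on $\{W\geq2\}\setminus\mathcal B$ we obtain $\lambda X\tau\geq\frac38-\frac18$. \QED

\begin{Prp}\label{hardy}
There is a numerical constant $C_1$ such that $L_*=C_1(1+K\ell)$ satisfies
\[ \hmu\big(\{W\geq L_*\}\big)\leq C\ell^2E . \]
\end{Prp}
\Proof Let
\[ \omega=\min\big\{1,\max\{0,\ \log(W/L_*)+\tau+2\}\big\},\qquad \zeta=\chi_0\,\omega . \]
Then $\omega=1$ where $W\geq L_*$, and $\omega=0$ where $W\leq L_*/21$. We choose $C_1$ so large that $W\geq L_*/21$ implies $W\geq2$ and $4K/W\leq1/(8\lambda)$. In particular, $\zeta$ has compact support in $\Omega$. By \eqref{X}, $|\Div_\hg X|\leq4K/W$ and $X\log W\geq-2K/W-e$. Lemma~\ref{tau} therefore gives, on $\{\zeta>0\}$,
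\[ X\tau+\Div_\hg X\geq\frac1{8\lambda}-\frac3\lambda\one_{\mathcal B},\qquad X\zeta\geq-\frac3\lambda\one_{\mathcal B}-2e . \]
The divergence of $\exp(\tau)\,\zeta^2X$ has integral zero, so
\[ \frac1{8\lambda}\int\exp(\tau)\,\zeta^2\,d\hmu\ \leq\ \int\exp(\tau)\,\zeta\Big(\frac9\lambda\one_{\mathcal B}+4e\Big)d\hmu . \]
By the Schwarz inequality, $\int\zeta^2d\hmu\leq C(\hmu(\mathcal B)+\lambda^2E)\leq C\ell^2E$. Finally, $\zeta\geq\frac34$ on $\{W\geq L_*\}\setminus\mathcal B$. \QED

Next we compare the Witten spinors with the vector field $T$. Let $p=|\psi_1|_T^2+|\psi_2|_T^2$, which tends to $2$ at infinity. For $L\geq2$ we define
\[ \zeta_L=\chi_0\;\theta\Big(\frac WL\Big)\,\theta\Big(\frac p3\Big)\,\theta\Big(\frac1{2|\det\Psi|}\Big),\qquad
a_L=\big(We+\sqrt W\,|\onab\Psi|\big)\,\one_{\{W\leq2L\}} . \]
The function $\zeta_L$ satisfies the hypotheses of Lemma~\ref{sob}.

\begin{Lemma}\label{cut}
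We have $\int a_L^2\,d\mu\leq CLE$ and
\begin{equation}\label{dzeta}
|\nabla\zeta_L|\leq C\big(a_L+|h|\,\one_{\{L\leq W\leq2L\}}\big),\qquad
a_\Psi:=\frac{|\Psi||\onab\Psi|}{|\det\Psi|}\leq Ca_L\ \text{ on }\{\zeta_L>0\}.
\end{equation}
Moreover, $I(\zeta_2)\leq C\ell$ and $I(\zeta_{L_*})\leq CL_*^2E$.
\end{Lemma}
\Proof Since $W^2e^2d\mu=We^2d\hmu$, the first claim follows from Proposition~\ref{chart} and \eqref{witten}. On $\{\zeta_L>0\}$ we have $W\leq2L$, $p\leq6$ and $|\det\Psi|\geq\frac14$. By \eqref{boost}, $|\Psi|^2\leq12W$ there, and this bounds $a_\Psi$. From \eqref{cliff}, \eqref{boost} and \eqref{norms}--\eqref{dT} we get
\begin{align*}
|\nabla\chi_0|&\leq We, & |\nabla p|&\leq2\sqrt{2Wp}\;|\onab\Psi|+p\,We,\\
|\nabla\log W|&\leq|h|+We, & |\nabla\det\Psi|&\leq|\Psi||\onab\Psi| .
\end{align*}
This proves \eqref{dzeta}. Consequently,
\[ I(\zeta_L)\leq CL^2E+C\int_{\{L\leq W\leq2L\}}|h|^2\,d\hmu . \]
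For $L=2$ the last integral is at most $C\ell$. For $L=L_*$ it is at most $CK^2\ell^2E$ by Proposition~\ref{hardy}. \QED

\section{Estimates of the Curvature Tensor}\label{sec5}
We shall write the curvature as a divergence plus a quadratic term.

\begin{Def}
A tensor field $F$ on an open set is {\bf controlled} by a function $a\geq0$ if, almost everywhere,
\[ F=\Div A+B,\qquad |A|\leq Ca,\qquad |B|\leq C(a+|h|)\,a , \]
where $A$ is locally Lipschitz and $\Div A=\nabla_iA^i$.
\end{Def}

A derivative $\nabla Z$ is controlled by $|Z|$, and a sum is controlled by the sum of the controlling functions. We also have a {\em product rule}. Let $\Theta$ be a locally Lipschitz tensor field with $|\Theta|\leq C$ and $|\nabla\Theta|\leq C(a+|h|)$, and let $F$ be controlled by $a$ near $\supp\Theta$. Then $\Theta*F$ is controlled by $a\one_{\{\Theta\neq0\}}$. Indeed, $\Theta*\Div A=\Div(\Theta*A)-\nabla\Theta*A$, and $\nabla\Theta=0$ a.e.\ on $\{\Theta=0\}$.

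\begin{Lemma}\label{fine}
On $\{\det\Psi\neq0\}$, the tensor $\RM$ is controlled by $a_\Psi$.
\end{Lemma}
\Proof The one-form $A=(\onab\Psi)\Psi^{-1}$ satisfies $|A|\leq Ca_\Psi$. The connection $\onab-A$ makes $\Psi$ parallel and is therefore flat. Hence the curvature of $\Sigma$ equals $d^{\onab}A-A\wedge A$. Now use $|\onab-\nabla|\leq C|h|$ and the fact that $\RM$ is obtained from this curvature by a $\nabla$-parallel linear map. \QED

The second estimate is weaker, because it contains $|h|$. On the other hand, it holds on all of $\Omega$, however large $W$ may be.

\begin{Lemma}\label{crude}
On $\Omega$, the tensor $\RM$ is controlled by $a_0=|h|+e$.
\end{Lemma}
\Proof By the Gauss and Codazzi equations, $\RM$ is the sum of the curvature tensor $R$ of $g$, a term linear in $\nabla h$, and a term $h*h$. So it suffices to control $R$. From \eqref{norms} and \eqref{diff},
\begin{equation}\label{dv}
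|\nabla v|^2\leq\sum_i|h_f(Y_i,\cdot)|_\hg^2\leq a_0^2 .
\end{equation}

On $\{W<3\}$ the metrics $g$, $\hg$ and $y^*\delta$ are uniformly equivalent, and $|\nabla^2y|\leq Ca_0$ by \eqref{diff}. Thus $\nabla$ differs by at most $Ca_0$ from the flat connection which makes the $dy^i$ parallel. As in Lemma~\ref{fine}, $R$ is controlled by $a_0$.

On $\{W>2\}$ the unit vector field $n=v/|v|$ satisfies $|\nabla n|\leq Ca_0$. The tensor $R(\cdot,\cdot)n$ is the antisymmetrization of $\nabla\nabla n$, so it is controlled by $a_0$. The same is true of
\[ s=S+2J(v)+|h|^2-(\tr h)^2 , \]
because $|S|\leq e^2$ and the product rule applies to $J(v)=v*\nabla h$. In dimension three, the only component of $R$ not contained in $R(\cdot,\cdot)n$ is the sectional curvature of $n^\perp$, which equals $\frac s2-\mathrm{Ric}(n,n)$. Hence $R=\Theta_1*R(\cdot,\cdot)n+\Theta_2\,s$, where $\Theta_1,\Theta_2$ are polynomials in $n$ and the metric. By the product rule, $R$ is controlled by $a_0$.

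We combine the two regions with a partition of unity depending only on $|v|^2=1-W^{-2}$. Its gradient is at most $Ca_0$ by \eqref{dv}, so the product rule applies once more. \QED

\begin{Prp}\label{glue}
Let $(\mathcal A,\mathcal F)$ be either $(\ell^2,E)$ or $(E^2,\En)$. Then there are a Lipschitz function $\chi:M\to[0,1]$, equal to one near infinity, and functions $a\geq0$ and $0\leq b\leq|\nabla\chi|$, such that $\RM$ is controlled by $a$ near $\supp\chi$ and
\begin{equation}\label{ab}
\int_M|\nabla\chi|\,d\mu\leq C\mathcal A,\qquad |\nabla\chi|\leq C|h|+b,\qquad \int_{\{\chi>0\}}(a^2+ab)\,d\mu\leq C\mathcal F .
\end{equation}
\end{Prp}
\Proof For the first pair, take $\chi=\min\{1,2\zeta_2\}$, $a=a_\Psi$ and $b=\min\{|\nabla\chi|,Ca_2\}$. The claim follows from Lemmas~\ref{sob}, \ref{cut} and~\ref{fine}. If $\ell\leq2E$, this also settles the second pair.

Now let $\ell>2E$, and write $L=L_*$. Then $L\leq C\Lambda$ and $KE\leq\Lambda$. We set
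\[ \chi=\min\{1,2\chi_0\},\qquad b=|\nabla\chi|,\qquad \xi=\min\{1,2\zeta_L\},\qquad Z=\Omega\cap\{\xi<1\}. \]
Lemmas~\ref{sob} and~\ref{cut} give
\[ \int b\,d\mu\leq CE^2,\qquad \mu(Z)\leq\hmu(Z)\leq C\Lambda^6E^3 . \]
We split $\RM=\xi\RM+(1-\xi)\RM$, and we apply Lemma~\ref{fine} to the first summand and Lemma~\ref{crude} to the second. By \eqref{dzeta} and the product rule, $\RM$ is controlled on $\Omega$ by
\[ a=a_L+e+|h|\,\one_Z . \]
This function satisfies
\[ \int_\Omega a^2\,d\mu\leq CLE+C\min\big\{\ell-E,\ K^2\mu(Z)\big\}\leq C\En . \]
Since $b\leq2We$, we have $a_Lb\leq2a_L^2$ and $eb\,d\mu\leq2e^2d\hmu$. Therefore
\[ \int_\Omega ab\,d\mu\leq CLE+CE+CKE^2\leq C\Lambda E . \]
\QED

\section{Integration by Parts}
We return to the original data $(g,h)$ and again mark the modified data by primes.

\begin{Lemma}\label{back}
Proposition~\ref{glue} also holds for the original data.
\end{Lemma}
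\Proof The connections $\onab$ and $\onab'$ both act on $\R\oplus TM$. Their difference $\Gamma=\onab-\onab'$ is bounded by $Cw$, with $w$ as in \eqref{w}, and so is $\nabla-\nabla'$. We have $\RM=\RM'+d^{\onab}\Gamma-\Gamma\wedge\Gamma$ and $|\Div A-\Div'A|\leq Cw|A|$. Since $|h'|\leq C|h|$, it follows that $\RM$ is controlled by $a+w$. Norms and measures change only by bounded factors. Replacing $a$ by $a+w$ adds at most $C(\|w\|_2^2+\|w\|_\infty\mathcal A)$ to the last bound in \eqref{ab}. By \eqref{w}, this is less than $E$ if $r_1$ is chosen large and $\varepsilon$ small. \QED

\begin{Lemma}\label{parts}
With $\chi$ as in Lemma~\ref{back}, every bounded $\eta\in C^1(M)$ satisfies
\[ \int_M\eta^2\chi^2|\RM|^2d\mu\leq C\sup_M\Big(|\nabla\eta|^2+\eta^2\big(|\RM|+|h|^2\big)\Big)\,\mathcal F+C\,\|\eta^2\,\onab\RM\|_2\,\sqrt{\mathcal F}. \]
\end{Lemma}
\Proof Suppose first that $\eta$ has compact support, and call the left side $\mathcal I$. We insert $\RM=\Div A+B$ for one factor and integrate by parts. Using $|\nabla\chi|\leq C|h|+b$ and $\chi\leq1$, we obtain
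\[ \mathcal I\leq C\int_{\{\chi>0\}}\Big(a\,\big(|\nabla\eta|+|\eta||h|\big)\,|\eta|\chi|\RM|+(a^2+ab)\,\eta^2|\RM|+a\,\eta^2|\onab\RM|\Big)d\mu . \]
By \eqref{ab} and the Schwarz inequality,
\[ \mathcal I\leq C\sup\big(|\nabla\eta|+|\eta||h|\big)\sqrt{\mathcal F\,\mathcal I}+C\sup\big(\eta^2|\RM|\big)\,\mathcal F+C\,\|\eta^2\,\onab\RM\|_2\sqrt{\mathcal F}. \]
Young's inequality gives the claim. For bounded $\eta$, multiply $\eta$ by cutoff functions which exhaust $M$ and whose gradients tend to zero uniformly, and apply Fatou's lemma. \QED

\noindent{\em Proof of Theorems~\ref{main} and~\ref{second}.}
Take $(\mathcal A,\mathcal F)=(E^2,\En)$ and $(\ell^2,E)$, respectively. Choose a smooth function $\tilde\chi$, equal to one near infinity, with $|\tilde\chi-\chi|\leq\frac14$ and $\int|\nabla\tilde\chi|\,d\mu\leq C\mathcal A$. By the coarea formula and Sard's theorem, $\tilde\chi$ has a regular value $t\in(\frac12,\frac34)$ whose level set has area at most $C\mathcal A$. Let $U=\{\tilde\chi<t\}$. Then $\chi\geq\frac14$ on $M\setminus U$, and Lemma~\ref{parts} gives the curvature estimate. \QED

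\section{Examples}
\noindent{\em Proof of Theorem~\ref{sharp}(a).}
We insert a long cylinder behind a fixed end. Let $0<r_*<1$. Choose a smooth nondecreasing function $j(r)$ with $j=\frac12\sqrt r$ on $[r_*,1]$. For $r\geq1$, let $j$ be independent of $r_*$, at most $\frac12\sqrt r$, and constant for $r\geq2$. For $r\leq r_*$, let $j(r)=\sqrt{r_*}\,j_0(r/r_*)$, where $j_0$ is fixed and vanishes near zero. Define $u$ by $-r^2u'=j$ and $u(1)=1$. Then $u$ is superharmonic on $\R^3$, $u(\infty)>0$, and $u\geq r^{-1/2}$ for $r\geq r_*$, with equality on $[r_*,1]$.

The data $g=u^4\delta$, $h=0$ are asymptotically flat and satisfy \eqref{dec}. They consist of a fixed cap, a unit round cylinder of length $|\log r_*|$, and a fixed end. The curvature of the cylinder is parallel. Hence $E>0$ and the right side of \eqref{est} with $\eta\equiv1$ do not depend on $r_*$.

The radial projection from $\{r\geq r_*\}$ to the unit sphere is $1$-Lipschitz. If $|\partial U|\leq2\pi$, at least half of the radial rays in $\{r\geq r_*\}$ miss $\partial U$. Since $U$ is bounded, they also miss $U$. So the left side of \eqref{est} is at least $c\,|\log r_*|$, which is unbounded as $r_*\to0$. This proves the claim with $c_0=2\pi/E^2$. Rescaling gives every positive value of $E$. \QED

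\noindent{\em Proof of Theorem~\ref{sharp}(b).}
We send a weak gravitational wave through a strongly boosted part of a slice. We use coordinates $(t,x,z)\in\R\times\R^2\times\R$ on Minkowski space and write $\asymp$ for equality up to numerical factors. Let $L$ be large.

{\em The slice.} Choose $F_1\in C_c^\infty(-2,2)$ with $|F_1|\leq\frac12$, $F_1(0)=0$ and $F_1'(0)>0$, such that $\omega=(1-F_1'^2)^{1/2}$ satisfies
\[ \omega\geq\omega(0)=1/L,\qquad |F_1''|\leq C\min\{L\omega^3,\ \omega^{3/2}\}. \]
This is possible because $\int_{1/L}^1(L^{-1}\omega^{-2}+\omega^{-1/2})\,d\omega\leq3$. Indeed, $\omega$ can rise from $1/L$ to $\frac12$ within $|z|\leq\frac14$ subject to $|\omega'|\leq C\min\{L\omega^2,\sqrt\omega\}$, and one then continues $F_1$ with $\omega\geq\frac12$. Let $F_2=\cos\vartheta(|x|)$, where $\vartheta$ is smooth, $0\leq\vartheta'\leq1$, $\vartheta$ is the identity near zero, and $\vartheta=\pi/2$ on $[2,\infty)$. Our slice is the graph $t=F:=F_1(z)F_2(x)$. For $|x|\leq2$,
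\[ \sigma^2:=1-|\partial F|^2=\omega^2F_2^2+(1-F_2^2)-F_1^2|\partial F_2|^2\ \asymp\ \omega^2+|x|^2 , \]
so the slice is spacelike. It has $h=\partial^2F/\sigma$, $g^{-1}=\delta+\sigma^{-2}\partial F\otimes\partial F$ and $d\mu=\sigma\,dx\,dz$. Since $|\partial F_2|\leq C\sigma$, we get $|h|\leq C(\sigma^{-1}+|F_1''|\sigma^{-3})$. Hence $\|h\|_\infty\leq CL$ and
\[ \|h\|_2^2\leq C\int_{|x|,|z|\leq2}\big(\sigma^{-1}+\omega^3\sigma^{-5}\big)\,dx\,dz\leq C . \]
The value $\Lambda_0$ of $\Lambda$ for this slice is therefore at most $CL$.

Let $\mathbf e=(dx^1)^2-(dx^2)^2$. Let $\mathbf R_\pm$ be the Kulkarni--Nomizu product of $\mathbf e$ and $(dz\pm dt)^2$, pulled back to the slice in its first two indices. At the origin the slice is boosted in the $z$-direction with Lorentz factor $L$. So at the origin, and by continuity near it,
\begin{equation}\label{blue}
|\nabla(z\pm t)|\asymp L^{\pm1},\qquad |\mathbf R_\pm|\asymp L^{\pm2},\qquad dx\,d(z\pm t)\asymp L^{\pm1}d\mu .
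\end{equation}
Fix $0\leq\eta\leq1$, supported where \eqref{blue} holds and equal to one near the origin. Both $(x,z+t)$ and $(x,z-t)$ are global coordinates on the slice. Fix $\alpha\in C_c^\infty(\R^3)$ with $\|\alpha\|_2=1$, such that $\eta=1$ on the slice wherever $\alpha(x,z+t)\neq0$.

{\em The wave.} Let $\kappa$ be large. The linearized Cotton--York tensor of a suitable multiple of $\kappa^{-3}\alpha\sin(\kappa z)\,dx^1dx^2$ is a compactly supported, transverse and traceless tensor
\[ \gamma_0=2\alpha\cos(\kappa z)\,\mathbf e+O(\kappa^{-1}) . \]
Here and below, each derivative of such an error term costs one factor $\kappa$. The scalar curvature of $\delta+\varepsilon\gamma_0$ is $O(\varepsilon^2)$, and its integral is $-\frac14\varepsilon^2\|\partial\gamma_0\|_2^2+O(\varepsilon^3)$. For small $\varepsilon$, a conformal factor $1+O(\varepsilon^2)$ makes this metric scalar flat. We obtain time-symmetric vacuum data with
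\[ 16\pi E=\tfrac14\varepsilon^2\|\partial\gamma_0\|_2^2+O(\varepsilon^3)\ \asymp\ \varepsilon^2\kappa^2 . \]
We evolve them by the vacuum equations in wave coordinates. By Cauchy stability \cite{R}, for small $\varepsilon$ the solution exists on any given compact set. There it differs from the Minkowski metric by $\varepsilon\gamma+O(\varepsilon^2)$ in $C^3$, where $\gamma$ solves the wave equation with initial data $(\gamma_0,0)$. By geometric optics,
\[ \gamma=\sum_\pm\alpha(x,z\pm t)\cos\big(\kappa(z\pm t)\big)\,\mathbf e+O(\kappa^{-1}) . \]
Let $M$ be the hypersurface $t=F$ in this space-time. It coincides with $\{t=0\}$ outside a compact set. So it has the same energy $E$, and $\Lambda\to\Lambda_0$ as $\varepsilon\to0$.

{\em Comparison of the two sides.} To leading order, $\RM$ is a numerical multiple of $\varepsilon\kappa^2\sum_\pm\alpha\cos(\kappa(z\pm t))\,\mathbf R_\pm$. We choose first $\kappa$ large and then $\varepsilon$ small. Then \eqref{blue} gives
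\[ \|\eta\RM\|_2\geq\varepsilon\kappa^2\big(cL^{3/2}-CL^{-3/2}\big),\qquad \|\eta^2\,\onab\RM\|_2\leq C\varepsilon\kappa^3L^{5/2},\qquad \En\leq C\Lambda_0\,\varepsilon^2\kappa^2 . \]
As $\varepsilon\to0$, the induced metrics stay uniformly equivalent to $\delta$, and $\RM/\varepsilon$ stays bounded on $\supp\eta$. By the Euclidean isoperimetric inequality, \eqref{area} implies $\int_U\eta^2|\RM|^2d\mu=o(\varepsilon^2)$. So the left side of \eqref{est} is at least $c\,\varepsilon^2\kappa^4L^3$.

The first term on the right of \eqref{est} is $O(\varepsilon^2\kappa^2)$, with a constant independent of $\kappa$, and is thus negligible. The second is at most $C\varepsilon^2\kappa^4L^{5/2}\sqrt{\Lambda_0}\leq C\varepsilon^2\kappa^4L^3$. This proves the reverse inequality. Finally, Theorem~\ref{main} and the same bounds give $\Lambda_0\geq cL$, so $\Lambda_0$ is arbitrarily large. \QED

\end{document}
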